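# Steady Flows of a Collisionless Gas With Non-Isothermal Walls: A Converse to Sone's Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Sone, a collisionless gas enclosed in diffusely reflecting walls is at rest in its steady state, however the walls are shaped and heated. Within a general class of scattering kernels, we determine exactly which walls have this property: those for which the law of the outgoing direction does not depend on the incoming speed. Every other kernel induces a steady flow in some vessel. In dimension three, it also sustains arbitrarily large pressure ratios between two chambers with arbitrarily small temperature differences. For the Cercignani–Lampis boundary condition, we prove that all non-diffuse accommodation coefficients produce a flow in every vessel for generic temperatures. In a smooth convex vessel, every non-constant temperature produces a flow for almost all coefficients.

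## 1. Introduction

### 1.1 Model and boundary condition

A *vessel* is a bounded connected open set $\Omega\subset\mathbb R^d$ of class $C^2$, with $d\in\{2,3\}$. Let $n_x$ be its outward unit normal, and set $\Sigma_\pm=\{(x,v)\in\partial\Omega\times\mathbb R^d:\pm v\cdot n_x>0\}$. Given a continuous wall temperature $\theta>0$, we study the steady problem
$$
v\cdot\nabla_xf=0\ \text{ in }\Omega\times\mathbb R^d,\qquad f(x,v)=K_{\theta(x),n_x}[f(x,\cdot)](v)\ \text{ on }\Sigma_-, \tag{1}
$$
where
$$
K_{T,n}F(v)=\int_{u\cdot n>0}F(u)\,R_{T,n}(u\to v)\,(u\cdot n)\,du,\qquad v\cdot n<0 .
$$
We call the family $R$ the *wall law*. The main example is the law of Cercignani and Lampis [4],
$$
R_{T,n}(u\to v)=\frac{\exp\Big(-\frac{|v_\perp|^2+(1-r_\perp)|u_\perp|^2}{2Tr_\perp}-\frac{|v_\parallel-(1-r_\parallel)u_\parallel|^2}{2Tr_\parallel(2-r_\parallel)}\Big)}{Tr_\perp\,\big(2\pi Tr_\parallel(2-r_\parallel)\big)^{\frac{d-1}2}}\;I_0\Big(\frac{\sqrt{1-r_\perp}\,u_\perp\cdot v_\perp}{Tr_\perp}\Big). \tag{2}
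$$
Here $v_\perp=(v\cdot n)n$, $v_\parallel=v-v_\perp$, $I_0$ is the modified Bessel function, and $(r_\perp,r_\parallel)\in\mathcal A:=(0,1]\times(0,2)$. The pair $(1,1)$ gives the diffuse law, for which $R_{T,n}(u\to v)$ equals
$$
M_T(v)=T^{-1}(2\pi T)^{-\frac{d-1}2}e^{-|v|^2/2T}.
$$
We are interested in the *flow* and the *pressure*,
$$
j(x)=\int v f(x,v)\,dv,\qquad P(x)=\frac1d\int|v|^2f(x,v)\,dv .
$$

### 1.2 Physical motivations

Temperature differences along a wall can set a rarefied gas in motion without any external force. This is the principle of pumps without moving parts. Sone [13, Section 2.5] discovered that, for diffuse and Maxwell walls, the effect disappears in the absence of collisions: $j\equiv0$ for every shape and every $\theta$. See also [3].

Real walls are not exactly of this kind, and Hobson's accommodation pump [8] exploits the difference. It is thus natural to ask which feature of a wall law is responsible for Sone's theorem, and how badly the theorem can fail without it.

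### 1.3 Previous results on the velocity flow

Kosuge, Aoki, Takata, Hattori and Sakai [10] observed numerically a steady flow between two Cercignani–Lampis plates with sinusoidal temperature. They also extended the absence of flow to walls which re-emit according to the cosine law.

Bernou [2] constructed the steady state for (2) in a general vessel and obtained the rate of convergence towards it. He left the rigorous study of the flow open, except for a toy model with one diffuse plate, in which the flow vanishes. This led him to suggest that a diffuse portion of the wall might suffice to suppress it.

Nonzero fluxes have been established in other situations, such as an open pipe with prescribed inflow [5], or a cycle of compartments containing a potential barrier [6]. We know of no earlier proof that (2) induces a flow in a closed vessel, and of no earlier converse to Sone's theorem.

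### 1.4 Hypotheses and main results

Fix $0<\theta_0<\theta_1$.

**Hypothesis 1.** The function $R_{T,n}(u\to v)$ is positive and jointly continuous for $T\in[\theta_0,\theta_1]$, $|n|=1$ and $u\cdot n>0>v\cdot n$. It satisfies
$$
\int_{v\cdot n<0}R_{T,n}(u\to v)\,|v\cdot n|\,dv=1,\qquad K_{T,n}M_T=M_T .
$$
Moreover, for some constants $C_0$ and $0<\kappa_1<\kappa_2\le 1/(2\theta_1)$,
$$
R_{T,n}(u\to v)\le C_0\,e^{\kappa_1|u|^2-\kappa_2|v|^2}. \tag{3}
$$

Under this hypothesis, (1) has a positive solution, unique up to a factor (Lemma 7). We call it the steady state. Define the *radiance* of a velocity distribution $F$ by
$$
I[F](\omega)=\int_0^\infty F(s\omega)\,s^d\,ds,\qquad |\omega|=1,
$$
so that $\int vF\,dv=\int\omega\, I[F](\omega)\,d\omega$. Set $D_{T,n}(u,\omega)=I[R_{T,n}(u\to\cdot)](\omega)$. A particle arriving with velocity $u$ leaves in a direction with law $D_{T,n}(u,\omega)|\omega\cdot n|\,d\omega$.

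**Definition 1.** The wall law is *achromatic* if $D_{T,n}(su,\omega)=D_{T,n}(u,\omega)$ for all $s>0$ and all $T,n,u,\omega$.

Our main result is the following dichotomy.

**Theorem 2.** *Assume Hypothesis 1, and consider temperatures with values in $[\theta_0,\theta_1]$.*

*(A) If the wall law is achromatic, then for every vessel and every temperature, $j\equiv0$ and $\sup_\Omega P\le C\inf_\Omega P$. The constant $C$ depends only on the wall law.*

*(B) If it is not achromatic, then $j\not\equiv0$ for some vessel and some temperature. If moreover $d=3$, then for every $\varepsilon>0$ there are a vessel $\Omega\subset B(0,7)$, a temperature, and two balls $B,B'\subset\Omega$ of radius one such that*
$$
\int_BP\,dx\le\varepsilon\int_{B'}P\,dx .
$$

For the Cercignani–Lampis law, no special vessel is needed to produce a flow.

**Theorem 3.** *Let $\Omega$ be any vessel and let $(r_\perp,r_\parallel)\in\mathcal A\setminus\{(1,1)\}$. The temperatures for which $j\not\equiv0$ form an open and dense subset of $C(\partial\Omega;(0,\infty))$.*

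In a convex vessel, we can treat every temperature.

**Theorem 4.** *Let $\Omega$ be convex and of class $C^\infty$, and let $\theta$ be continuous, positive and non-constant. For almost every $(r_\perp,r_\parallel)\in\mathcal A$, there is no non-empty open subset of $\Omega$ on which $j$ vanishes identically. Moreover, $j\not\equiv0$ for $r_\parallel=1$ and every $r_\perp<1$ close enough to $1$.*

**Remark 5.** The law (2) satisfies Hypothesis 1 on every interval, and is achromatic only for the pair $(1,1)$ (Lemma 8). Thus (B) applies to all other pairs, however small $\theta_1-\theta_0$ is. Part (A) extends the observations of [13, 10]; the substance of Theorem 2 is part (B).

**Remark 6.** Theorem 4 fails without convexity. Between concentric spheres at two uniform temperatures, $j$ is radial by uniqueness, hence zero by conservation of mass. We do not know whether the exceptional set in Theorem 4 can contain pairs other than $(1,1)$, nor whether the second statement of (B) holds for $d=2$. Laws with a specular part are not covered by Hypothesis 1.

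### 1.5 Proof strategy

For Theorem 2, we place a tiny plate next to an observation point. The velocity distribution at this point is then replaced by its reflection on a cone of directions, while the rest of the gas is barely disturbed. Repeating this at smaller and smaller scales, we can compose such operations at will. If the resulting distributions never carry a flow, a Laplace transform shows that the law is achromatic. Otherwise we can multiply a Maxwellian by a factor $\lambda\neq1$, hence by $\lambda^k$. A hollow needle transmits the result to a second chamber.

Theorems 3 and 4 use the analytic dependence of the steady state on the parameters. For Theorem 3, we examine the singular flow near a small hot spot. For Theorem 4, we differentiate at the diffuse law. The antilocality of Riesz potentials turns the absence of flow into an elliptic equation on $\partial\Omega$, and the maximum principle concludes.

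### 1.6 Plan of the paper

Section 2 constructs the steady state. Section 3 studies small modifications of the vessel, and Section 4 contains two rigidity results. The three theorems are proved in Section 5.

## 2. Setting and elementary properties

### 2.1 Notations and steady state

We write $d\zeta$ for the surface measure, and $q(x,-v)$ for the first point of $\partial\Omega$ on the half-line $\{x-tv:t>0\}$. A *chord* is an open segment in $\Omega$ with endpoints $x,y\in\partial\Omega$. We write $x\leftrightarrow y$ if it is transversal to $\partial\Omega$ at both ends. With $c_d=\int(\omega\cdot n)_+d\omega$, we have
$$
I[M_T]=1/c_d,\qquad I[|v|^2M_T]=(d+1)T/c_d .
$$

We use three geometric facts, in which $\omega=(x-y)/|x-y|$.

**(G1)** For $x\in\bar\Omega$, the map $y\mapsto\omega$ on $\partial\Omega\setminus\{x\}$ has Jacobian $|\omega\cdot n_y||x-y|^{1-d}$. By Sard's theorem, almost every line through $x$ is transversal to $\partial\Omega\setminus\{x\}$. In particular, if $x\in\Omega$, then $q(\cdot,-v)$ is continuous at $x$ for almost every $v$.

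**(G2)** The symmetric kernel
$$
k(x,y)=\mathbf 1_{x\leftrightarrow y}\,|\omega\cdot n_x|\,|\omega\cdot n_y|\,|x-y|^{1-d}
$$
is bounded, since $|\omega\cdot n_x|\le C|x-y|$. For each $x$, the function $k(\cdot,y)$ is continuous at $x$ for almost every $y$. This is clear if one of the two cosines vanishes, and follows from (G1) otherwise. By symmetry of $k$, any $g\ge0$ which is constant along free flights satisfies
$$
\int_{\Sigma_+}g\,|v\cdot n|\,dv\,d\zeta=\int_{\Sigma_-}g\,|v\cdot n|\,dv\,d\zeta. \tag{4}
$$

**(G3)** (Evans [7, Proposition 1.7].) There is an integer $N$ such that any two points of $\partial\Omega$ are joined by a chain $z_0\leftrightarrow z_1\leftrightarrow\dots\leftrightarrow z_N$.

For $\varphi$ defined on $\Sigma_-$, set
$$
f^\varphi(x,v)=\varphi(q(x,-v),v),\qquad \mathcal T\varphi(x,\cdot)=K_{\theta(x),n_x}[f^\varphi(x,\cdot)],\qquad \langle\varphi\rangle=\int_{\Sigma_-}\varphi\,|v\cdot n|\,dv\,d\zeta .
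$$
Then $f^\varphi$ solves (1) exactly when $\mathcal T\varphi=\varphi$. By (4), $\langle\mathcal T\varphi\rangle=\langle\varphi\rangle$. We introduce the spaces
$$
X=L^1\big(\Sigma_-;e^{\kappa_1|v|^2}|v\cdot n|\,dv\,d\zeta\big),\qquad Y=L^1\big(\mathbb R^d;(1+|v|)e^{\kappa_1|v|^2}dv\big),
$$
and $X_0=\{\varphi\in X:\langle\varphi\rangle=0\}$. For $\varphi$ continuous in $v$, let $\|\varphi\|_p$ be the $L^p(\partial\Omega)$ norm of $x\mapsto\sup_v|\varphi(x,v)|e^{\kappa_2|v|^2}$. Let $Z$ be the space of continuous $\varphi$ with $\|\varphi\|_\infty<\infty$.

The next lemma uses weak compactness, in the spirit of [11]. For the law (2), its steady state is the one constructed in [2].

**Lemma 7.**

*(a) One has $\|\mathcal T\varphi\|_\infty\le C\|\varphi\|_1$ and*
$$
J\varphi(x):=\int|f^\varphi(x,u)|\,e^{\kappa_1|u|^2}(u\cdot n_x)_+\,du\le C\|\varphi\|_1,\qquad x\in\partial\Omega .
$$
*Moreover, $\|f^\varphi(x,\cdot)\|_Y\le C\|\varphi\|_1$ locally uniformly in $x\in\Omega$.*

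*(b) The operator $\mathcal T^4$ is compact on $X$, and $1-\mathcal T$ is invertible on $X_0$. Its inverse $\mathcal S$ preserves $Z\cap X_0$ and satisfies $\|\mathcal Se-e\|_\infty\le C\|e\|_1$.*

*(c) The fixed points of $\mathcal T$ in $X$ are the multiples of one positive function $\varphi\in Z$. The map $x\mapsto f^\varphi(x,\cdot)$ is continuous from $\Omega$ to $Y$.*

*Proof.* **Step 1: bounds.** By (G1),
$$
\mathcal T\varphi(x,v)=\int_{\partial\Omega}k(x,y)\int_0^\infty\varphi(y,s\omega)\,R_{\theta(x),n_x}(s\omega\to v)\,s^d\,ds\,d\zeta(y). \tag{5}
$$
The same change of variables, together with (3) and the boundedness of $k$, gives (a).

By (3) and (4), we also have $\|\mathcal T\varphi\|_1\le C_0\int J\varphi\,d\zeta=C_0\|\varphi\|_X$. Dominated convergence in (5) and (G2) then show that $\mathcal T:Z\to Z$ and $\mathcal T^2:X\to Z$ are bounded. The unit ball of $Z$ is dominated by a single element of $X$, so $\mathcal T^2$ is weakly compact on $X$. By the Dunford–Pettis theorem, $\mathcal T^4$ is compact.

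**Step 2: fixed points.** Let $\varphi$ be a real fixed point. Then $\mathcal T\varphi_\pm\ge\varphi_\pm$ and $\langle\mathcal T\varphi_\pm\rangle=\langle\varphi_\pm\rangle$, so $\varphi_\pm$ are fixed points too. They belong to $Z$.

If $\varphi_+(y,\cdot)\not\equiv0$, then $\varphi_+(y,\cdot)>0$ because $R>0$. By (5), $\varphi_+(x,\cdot)>0$ whenever $x\leftrightarrow y$, and by (G3), $\varphi_+>0$ everywhere. The same holds for $\varphi_-$. A nonzero fixed point therefore has a strict sign, and does not belong to $X_0$.

By the Fredholm alternative, $1-\mathcal T$ is invertible on $X_0$. The identity $\mathcal Se=e+\mathcal Te+\mathcal T^2\mathcal Se$ completes the proof of (b). A nonzero fixed point is given by
$$
\varphi=M_{\theta_0}+\mathcal S(\mathcal T-1)M_{\theta_0}. \tag{6}
$$
The continuity in (c) follows from (G1) and dominated convergence. ∎

### 2.2 The Cercignani–Lampis law

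We use the Gaussian representation of the Rice distribution, as in [2]. To a random velocity $U$, associate
$$
\tilde U=(|U_\perp|e,\,U_\parallel)\in\mathbb R^2\times\mathbb R^{d-1},
$$
where $e$ is independent and uniform on the unit circle. If $U$ has density $F(u)|u\cdot n|$, then $\tilde U$ has density $F/2\pi$, with $F$ evaluated at the corresponding velocity. Formula (2) says that the outgoing velocity $V$ satisfies, in law,
$$
\tilde V=L\tilde U+\sqrt T\,(1-L^2)^{1/2}\xi,\qquad L=\operatorname{diag}\big(\sqrt{1-r_\perp}\,\mathrm{Id}_2,\ (1-r_\parallel)\,\mathrm{Id}_{d-1}\big), \tag{7}
$$
where $\xi$ is an independent standard Gaussian vector in $\mathbb R^{d+1}$.

**Lemma 8.** *The law (2) satisfies Hypothesis 1, and is achromatic only for the pair $(1,1)$. Near each point of $\mathcal A\times C(\partial\Omega;(0,\infty))$, one can choose $\kappa_1,\kappa_2$ so that the normalized fixed point $\varphi\in Z$ extends holomorphically in $(r_\perp,r_\parallel,\theta)$. All derivatives of $R$ in $(r_\perp,r_\parallel,T)$ then satisfy bounds of the form (3).*

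*Proof.* The two identities in Hypothesis 1 follow from (7), since $M_T$ corresponds to the centered Gaussian with covariance $T\,\mathrm{Id}$.

Choose $\lambda\in(0,1)$ with $\lambda\ge\|L\|$. We have $|I_0(z)|\le e^{|z|}$, and $(a-\lambda b)_+^2\ge(1-\lambda)(a^2-\lambda b^2)$ for $a,b\ge0$. Hence
$$
R\le C\exp\Big(-\frac{(|v|-\lambda|u|)_+^2}{2\theta_1}\Big)\le C\exp\Big(-\frac{1-\lambda}{2\theta_1}\big(|v|^2-\lambda|u|^2\big)\Big),
$$
which is (3).

If $L\ne0$, take $u$ with nonzero normal and tangential parts. By (7), the outgoing direction associated with $su$ concentrates at a point as $s\to\infty$. The law is therefore not achromatic.

The kernel is holomorphic in $(r_\perp,r_\parallel,T)$, including near $r_\perp=1$ because $I_0$ is even. A small complex change of these parameters changes the exponents in (2), and the modulus of the argument of $I_0$, by at most $\eta(|u|^2+|v|^2)$ with $\eta$ small. So (3) persists for $|R|$ after slightly increasing $\kappa_1$ and decreasing $\kappa_2$.

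Cauchy's estimates now give the bounds on the derivatives, and show that $\mathcal T$ is a holomorphic family of operators on $Z$. It preserves $\langle\cdot\rangle$ by analytic continuation. Since invertibility on $Z\cap X_0$ is an open condition, (6) is holomorphic. ∎

## 3. Small modifications of the vessel

### 3.1 A stability lemma

Let $\Omega$ be a vessel, or a disjoint union of two vessels on which $\mathcal T$ acts separately. Consider vessels $\Omega_\varepsilon$ whose wall consists of two parts: an *old part* $W_\varepsilon\subset\partial\Omega$, with the same normal and temperature as before, and a *new part* $\Gamma_\varepsilon$, at a fixed constant temperature $T$. We assume that:

- $\zeta(\partial\Omega\setminus W_\varepsilon)\to0$;
- for each $x\in W_\varepsilon$, the chords of $\Omega$ and $\Omega_\varepsilon$ issued from $x$ coincide and end on $W_\varepsilon$, except for a set of *exceptional* directions of measure at most $\eta_\varepsilon$, where $\eta_\varepsilon\to0$.

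Let $f_\varepsilon$ be the steady state of $\Omega_\varepsilon$. Let $\psi_\varepsilon$ be its emitted trace on $W_\varepsilon$, extended by zero to the rest of $\partial\Omega$. We normalize $f_\varepsilon$ so that $\langle\psi_\varepsilon\rangle$ is a positive constant.

**Lemma 9.** *Along a subsequence, $\|\psi_\varepsilon-\varphi\|_1\to0$, where $\varphi$ is a nonzero, non-negative fixed point of $\mathcal T$. If a ball $B\subset\Omega\cap\Omega_\varepsilon$ never meets the convex hull of $\Gamma_\varepsilon$, then $\int_BP_\varepsilon\to\int_BP$, where $P$ is the pressure of $f^\varphi$.*

*Proof.* **Step 1: an entropy inequality.** Define conjugate exponents $p,p'$ by $1/p'=T(\kappa_1+\kappa_2)<1$, and set $\Psi(F)=F^pM_T^{1-p}$. Both $\Psi(e^{-\kappa_2|v|^2})$ and $M_Te^{p'\kappa_1|v|^2}$ are decaying Gaussians.

Since $K_{T,n}M_T=M_T$, Jensen's inequality gives $\Psi(K_{T,n}F)\le K_{T,n}\Psi(F)$. This is the Darrozès–Guiraud argument. It shows that $\Gamma_\varepsilon$ emits no more flux of $\Psi(f_\varepsilon)$ than it receives. By (4), $W_\varepsilon$ receives no more than it emits. Applying (4) in $\Omega$ as well, we get
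$$
\int_{W_\varepsilon}\int\big(\Psi(f_\varepsilon)+\Psi(f^{\psi_\varepsilon})\big)(u\cdot n)_+\,du\,d\zeta\le C\|\psi_\varepsilon\|_p^p .
$$
Let $g_\varepsilon(x)$ be the integral of $(f_\varepsilon+f^{\psi_\varepsilon})(x,u)\,e^{\kappa_1|u|^2}(u\cdot n_x)_+$ over the velocities arriving along exceptional directions. Hölder's inequality gives
$$
\|g_\varepsilon\|_{L^p(W_\varepsilon)}\le C\eta_\varepsilon^{1/p'}\|\psi_\varepsilon\|_p. \tag{8}
$$

**Step 2: convergence on the wall.** Set $e_\varepsilon=\psi_\varepsilon-\mathcal T\psi_\varepsilon$. On $W_\varepsilon$, we have $|e_\varepsilon|\le C_0g_\varepsilon e^{-\kappa_2|v|^2}$. On the rest of $\partial\Omega$, Lemma 7(a) gives $|e_\varepsilon|\le C\|\psi_\varepsilon\|_p\,e^{-\kappa_2|v|^2}$. Hence $\|e_\varepsilon\|_p=o(1)\|\psi_\varepsilon\|_p$, and Lemma 7(b) gives the same bound for $\|\mathcal Se_\varepsilon\|_p$.

The difference $\psi_\varepsilon-\mathcal Se_\varepsilon$ is the fixed point which has the same total flux as $\psi_\varepsilon$ on each component of $\Omega$. It stays in a bounded subset of a space of dimension at most two. Thus $\|\psi_\varepsilon\|_p$ is bounded, and the first claim follows.

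**Step 3: the pressure.** Up to the factor $1/d$, the integral of the pressure over $B$ is the flux of $|v|\,\ell\,f$ through the wall, where $\ell$ is the length of the chord inside $B$. Every chord of $\Omega_\varepsilon$ which meets $B$ has an endpoint on $W_\varepsilon$.

The non-exceptional chords contribute equally for $f_\varepsilon$ and $f^{\psi_\varepsilon}$. The exceptional chords which start on $W_\varepsilon$ contribute $O(\eta_\varepsilon)$, and those which end there contribute $o(1)$ by (8). We conclude with Step 2. ∎

### 3.2 Inserting small plates

Let $T\in[\theta_0,\theta_1]$ and $|n|=1$. Let $\mathcal U$ be an open spherical cap whose closure lies in $\{\omega\cdot n<0\}$. We define a bounded operator on $Y$ by
$$
Q_{T,n,\mathcal U}F(v)=\begin{cases}K_{T,n}F(v)&\text{if }v/|v|\in \mathcal U,\\ F(v)&\text{otherwise.}\end{cases}
$$
Let $\mathcal G$ be the smallest closed subset of $Y$ which contains $M_{\theta_0}$ and is stable under all these operators.

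Call a vessel *admissible* if it is $B(0,2)$ minus finitely many disjoint solid ellipsoids contained in $B(0,2)\cap\{x_1>0\}$, and if $\theta=\theta_0$ on the outer sphere. Set
$$
B_*=B(-e_1,1),\qquad P_*=\frac{|B_*|}d\int|v|^2M_{\theta_0}\,dv .
$$

**Proposition 10.** *For all $F\in\mathcal G$ and $\eta>0$, there are an admissible vessel $\Omega$, a steady state $f$, and a point $z\in\Omega$ with $z_1>0$ such that*
$$
\|f(z,\cdot)-F\|_Y<\eta,\qquad\Big|\int_{B_*}P-P_*\Big|<\eta .
$$

*Proof.* The set of $F$ for which this holds for every $\eta$ is closed and contains $M_{\theta_0}$. We show that it is stable under $Q=Q_{T,n,\mathcal U}$. Since $Q$ is bounded, it is enough to start from an admissible vessel with $F=f(z,\cdot)$, and to approximate $QF$ while changing $\int_{B_*}P$ arbitrarily little.

**Step 1: shrinking an ellipsoid.** Let $E$ be a solid ellipsoid with $0\notin E$. Remove $z+\varepsilon E$ from $\Omega$, and give its surface the temperature $T$. Lemma 9 applies with $W_\varepsilon=\partial\Omega$, and we normalize so that $f^\varphi=f$. Thus the pressure integrals converge. By Lemma 7(a), $f^{\psi_\varepsilon}(x,\cdot)\to f(x,\cdot)$ in $Y$, uniformly for $x$ near $z$.

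If the half-line $-\mathbb R_+v$ misses $E$, then $f_\varepsilon(z,v)=f^{\psi_\varepsilon}(z,v)$. Otherwise, let $y(v)$ be its first point in $E$, and let $n(v)$ be the normal there which points into $E$. Since $E$ is convex, all particles reaching it come straight from the old wall. Hence
$$
f_\varepsilon(z,v)=K_{T,n(v)}\big[f^{\psi_\varepsilon}(z+\varepsilon y(v),\cdot)\big](v).
$$
By (3) and Lemma 7(c), $f_\varepsilon(z,\cdot)$ converges in $Y$ to the function $F_E$ which equals $F(v)$ in the first case and $K_{T,n(v)}F(v)$ in the second.

**Step 2: flattening it.** The cone $-\mathbb R_+\mathcal U$ cuts the hyperplane $\{y\cdot n=1\}$ along an elliptic disc, or a segment if $d=2$. Let $E$ have this set as its equatorial section, and let its thickness tend to zero. Then $n(v)\to n$ for directions in $\mathcal U$, while directions outside $\bar{\mathcal U}$ eventually miss $E$. By dominated convergence, $F_E\to QF$ in $Y$. ∎

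### 3.3 Attaching a second chamber

We write $\Lambda_n(F)=\int F(u)(u\cdot n)_+\,du$ for the one-sided flux of $F$.

**Proposition 11.** *Let $d=3$ and suppose that $\mu M_{\theta_0}\in\mathcal G$. There are vessels in $B(0,7)$, containing $B_*$ and another unit ball $B'$, for which $\int_{B'}P\big/\int_{B_*}P$ is arbitrarily close to $\mu$.*

*Proof.* Take $\Omega,f,z$ from Proposition 10, with $F=\mu M_{\theta_0}$ and $\eta$ small.

**Step 1: a needle.** Join $z$ to the outer sphere by a smooth simple arc in $\Omega\cap\{x_1>z_1\}$. Choose it to start as a segment directed by $e_1$ and to end orthogonally to the sphere. Such an arc exists because the boundary of each ellipsoid meets this half-space in a connected set, so one can go around it.

Remove from $\Omega$ a needle of radius $\varepsilon$ around the arc, with rounded foot, and with a rounded convex tip whose apex is $z$. Let $\Gamma_\varepsilon$ consist of its surface and of the part of the sphere within distance $\sqrt\varepsilon$ of its foot, all at temperature $\theta_0$. From every other wall point, the needle subtends a solid angle $O(\sqrt\varepsilon)$. The spherical patch also subtends a uniformly small solid angle, because $k$ is bounded. So Lemma 9 applies.

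Since $\Gamma_\varepsilon\subset\{x_1\ge z_1\}$, the apex receives particles only from the old wall. The wall flux at $z$ therefore tends to $\Lambda_{e_1}(f(z,\cdot))$. Fixing $\varepsilon$ small, we obtain a vessel $\Omega_1$ and a steady state $f_1$ whose wall flux $\mu'$ at $z$ is close to $\mu$, and whose pressure integral over $B_*$ is close to $P_*$.

**Step 2: a pinhole.** Let $\Omega_2\subset B(0,7)$ be a smooth vessel at temperature $\theta_0$, with $\bar\Omega_1\cap\bar\Omega_2=\{z\}$. We take a thinner tube running inside the needle and opening, outside $B(0,2)$, into a chamber which contains a unit ball $B'$. Its steady state is $M_{\theta_0}$.

Near $z$, the two walls are graphs over their common tangent plane. If $y$ denotes the coordinate in this plane, they are at distance $O(|y|^2)$ from each other. Remove the solid between them over $\{|y|<\varepsilon-\varepsilon^2\}$, and round off the rim over $\{\varepsilon-\varepsilon^2\le|y|\le\varepsilon\}$. We now call this rim $\Gamma_\varepsilon$ and give it the temperature $\theta_0$. Let $A^i$ be the piece of $\partial\Omega_i$ over $\{|y|<\varepsilon\}$, and set $W^i=\partial\Omega_i\setminus A^i$.

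Lemma 9 applies to $\Omega_1\cup\Omega_2$. The limit is $a_1f_1$ in $\Omega_1$ and $a_2M_{\theta_0}$ in $\Omega_2$, with $(a_1,a_2)\neq(0,0)$.

**Step 3: flux balance.** By Lemma 7(a) and the continuity of the limiting wall fluxes, the fluxes from $W^1$ to $A^1$ and from $W^2$ to $A^2$ are respectively
$$
\pi\varepsilon^2\big(a_1\mu'+o(1)\big)\qquad\text{and}\qquad\pi\varepsilon^2\big(a_2+o(1)\big).
$$
A particle arriving with $|y|<\varepsilon-\varepsilon^{3/2}$ and $|v_1|>\varepsilon^{1/4}|v|$ crosses the hole and reaches the opposite old wall. The other particles carry a flux $o(\varepsilon^2)$, by Lemma 7(a) and the Gaussian bound on the limit.

In particular, the rim receives a flux $o(\varepsilon^2)$ from $W^1\cup W^2$. By conservation of mass, it returns the same amount. Conservation of mass on $W^1$ now gives $a_2=a_1\mu'$, so $a_1>0$. By Lemma 9, the ratio of the pressure integrals tends to $\mu'P_*\big/\int_{B_*}P_1$, where $P_1$ is the pressure of $f_1$. This number is close to $\mu$. ∎

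## 4. Two rigidity results

### 4.1 Directions of Gaussian perturbations

**Lemma 12.** *Let $m$ be a random vector in $\mathbb R^N$ with $\mathbb Ee^{c|m|^2}<\infty$ for some $c>0$. Let $\xi$ be an independent standard Gaussian vector. If the direction of $m+\sqrt T\xi$ is uniformly distributed for every $T>0$, then the law of $m$ is rotation invariant.*

*Proof.* Let $H$ be a homogeneous harmonic polynomial of degree $l\ge1$. Completing the square and using the mean value property, we find
$$
\mathbb E\big[H(x+\xi)e^{-s|x+\xi|^2}\big]=(1+2s)^{-N/2-l}H(x)\,e^{-s|x|^2/(1+2s)} .
$$
Multiply by $s^{l/2-1}$ and integrate over $s>0$. The left side becomes $\Gamma(l/2)\,\mathbb E H\big((x+\xi)/|x+\xi|\big)$. Taking $x=m/\sqrt T$, the hypothesis gives
$$
\int_0^\infty s^{l/2-1}(1+2s)^{-N/2-l}\ \mathbb E\Big[H(m)\exp\Big(-\frac{s|m|^2}{(1+2s)T}\Big)\Big]ds=0 .
$$
For large $T$ we may expand in powers of $1/T$. This yields $\mathbb E[H(m)|m|^{2k}]=0$ for all $k\ge0$.

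Every polynomial is a sum of such terms $H(x)|x|^{2k}$ and of a radial polynomial. Thus $m$ and its rotations have the same moments. By the integrability assumption, these moments determine the law. ∎

### 4.2 Radiances without flow in a convex vessel

The next lemma is the antilocality property of Riesz [12]; see also [9]. We recall its proof. The reduction of tensor transforms to this property is an idea from tomography [1].

**Lemma 13.** *Let $W$ be a compactly supported distribution on $\mathbb R^d$. If $W$ and $W*|\cdot|^{1-d}$ both vanish near some point, then $W=0$.*

*Proof.* Take this point as the origin. For $p\ge d-1$, the function $\Delta|y|^{-p}$ is a nonzero multiple of $|y|^{-p-2}$. If $H$ is a homogeneous harmonic polynomial of degree $l$, then $H(\nabla)|y|^{-p}$ is a nonzero multiple of $H(y)|y|^{-p-2l}$.

Differentiating the convolution at the origin, we see that $W$ annihilates $|y|^{1-d}g(y/|y|^2)$ for every polynomial $g$. These functions are dense in $C^\infty(\mathbb R^d\setminus\{0\})$. ∎

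**Proposition 14.** *Let $\Omega$ be a smooth convex vessel and let $a,b\in C(\partial\Omega)$. Suppose that, for all $z$ in a non-empty open subset of $\Omega$,*
$$
\int\omega\,\big(a(q)+b(q)(\omega\cdot n_q)^2\big)\,d\omega=0,\qquad q=q(z,-\omega). \tag{9}
$$
*Then either $b\equiv0$ or $b$ has no zero.*

*Proof.* We sum over repeated indices and set $\gamma=3/(d+1)$.

**Step 1: a local equation.** Introduce the measures $A_j=a\,n_j\,d\zeta$ and $B_{jkl}=b\,n_jn_kn_l\,d\zeta$. By convexity and (G1), the left side of (9) is the restriction to $\Omega$ of
$$
\mathcal J_i=-\frac{w_iw_j}{|w|^{d+1}}*A_j-\frac{w_iw_jw_kw_l}{|w|^{d+3}}*B_{jkl}.
$$
If $g$ is even on the unit sphere, the Fourier transform of $g(w/|w|)|w|^{1-d}$ is a fixed positive multiple of $|\xi|^{-1}$ times the mean of $g$ over the unit sphere of $\xi^\perp$. Let $\Pi$ be the orthogonal projection onto $\xi^\perp$. The means of $\omega_i\omega_j$ and $\omega_i\omega_j\omega_k\omega_l$ are
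$$
\frac{\Pi_{ij}}{d-1}\qquad\text{and}\qquad\frac{\Pi_{ij}\Pi_{kl}+\Pi_{ik}\Pi_{jl}+\Pi_{il}\Pi_{jk}}{(d-1)(d+1)} .
$$
Hence $\hat{\mathcal J}_i$ is a nonzero multiple of $|\xi|^{-1}\Pi_{ij}(\hat A_j+\gamma\Pi_{kl}\hat B_{jkl})$. Define
$$
V_j=\Delta A_j+\gamma(\delta_{kl}\Delta-\partial_k\partial_l)B_{jkl},\qquad W=\Delta V-\nabla\operatorname{div}V .
$$
These distributions are supported on $\partial\Omega$, and $\Delta^2\mathcal J$ is a nonzero multiple of $W*|\cdot|^{1-d}$. By Lemma 13, $W=0$. So $\hat V(\xi)$ is parallel to $\xi$, and $V$ is a gradient.

Its potential is constant on each side of $\partial\Omega$. We may take it to be a multiple of $\mathbf 1_\Omega$ plus a distribution supported on $\partial\Omega$. Therefore there is a constant $c$ such that
$$
\int_{\partial\Omega}\Big(a\,n\cdot\Delta u+\gamma\,b\,n\cdot(\Delta u-n_kn_l\partial_k\partial_lu)\Big)d\zeta=c\int_{\partial\Omega}u\cdot n\,d\zeta \tag{10}
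$$
for every smooth vector field $u$ which is divergence free near $\partial\Omega$.

**Step 2: $a$ is constant.** Use the coordinates $y+s\,n_y$ near $S=\partial\Omega$, and extend fields on $S$ constantly in $s$. Set $h=\operatorname{div}n$. On $S$ we have, componentwise,
$$
\Delta u=\Delta_Su+h\,\partial_su+\partial_s^2u,\qquad n_kn_l\partial_k\partial_lu=\partial_s^2u .
$$
Given a tangent field $U$, take $u=sU+\psi n$, where $\psi$ solves
$$
\partial_s\psi+h\psi+s\operatorname{div}U=0,\qquad\psi|_S=0 .
$$
Then $u$ is divergence free. On $S$ we have $u=0$, $\partial_s\psi=0$ and $\partial_s^2\psi=-\operatorname{div}_SU$. So (10) reads $\int_Sa\operatorname{div}_SU\,d\zeta=0$, and $a$ is constant.

The first term of (10) then vanishes for all test fields, because $\int_Sn\cdot\Delta u\,d\zeta=\int_S\partial_s(\operatorname{div}u)\,d\zeta=0$.

**Step 3: an elliptic equation for $b$.** Now take $u=\psi n$, with $\partial_s\psi+h\psi=0$ and $\psi|_S$ arbitrary. On $S$,
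$$
n\cdot(\Delta_Su+h\,\partial_su)=\Delta_S\psi-\big(|\nabla_Sn|^2+h^2\big)\psi .
$$
Thus (10) gives
$$
\Delta_Sb-\big(|\nabla_Sn|^2+h^2\big)\,b=c/\gamma .
$$
In particular, $b$ is smooth. The coefficient in parentheses is non-negative and not identically zero. Changing the sign of $b$ if necessary, we may assume $c\le0$. The strong maximum principle on the compact connected manifold $S$ then gives $b\equiv0$ or $b>0$. ∎

## 5. Proof of the main results

### 5.1 Proof of Theorem 2

**Step 1: proof of (A).** Let the law be achromatic. Then
$$
I[K_{T,n}F](\omega')=\int D_{T,n}(\omega,\omega')\,I[F](\omega)\,(\omega\cdot n)_+\,d\omega .
$$
Taking $F=M_T$ shows that the integral operator on the right preserves constants.

Hence $\mathcal T$ preserves the closed subspace $\mathcal L\subset X$ of functions whose radiance is almost everywhere constant in $(x,\omega)$. By the Fredholm alternative, $1-\mathcal T$ is bijective on $\mathcal L\cap X_0$. So the fixed point (6) lies in $\mathcal L$. By continuity, we may normalize it so that its radiance is $1$ everywhere. Then $j=\int\omega\,d\omega=0$.

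For every $r>0$, the bound (3) gives
$$
\|\varphi\|_\infty\le C_0\sup_{\partial\Omega}J\varphi\le C_0\,c_d\,e^{\kappa_1r^2}+C_0\|\varphi\|_\infty\int_{|u|>r}|u|\,e^{-(\kappa_2-\kappa_1)|u|^2}du .
$$
Taking $r$ large, we obtain $f\le Ce^{-\kappa_2|v|^2}$, with $C$ depending only on the law. This bounds $P$ and $\int f\,dv$ from above. The lower bound on $P$ follows from
$$
|\mathbb S^{d-1}|^2=\Big(\int|v|f\,dv\Big)^2\le d\,P\int f\,dv .
$$

**Step 2: thermalization.** We now consider an arbitrary law, and claim that
$$
\Lambda_n(F)\,M_T\in\mathcal G\qquad\text{for all }F\in\mathcal G,\ |n|=1,\ T\in[\theta_0,\theta_1]. \tag{11}
$$
Since $\mathcal G$ is closed, it is stable under the operator $Q_{T,n}$ obtained by letting $\mathcal U$ increase to the whole hemisphere.

On $\{v\cdot n>0\}$, the product $Q_{T,-n}Q_{T,n}$ acts as $\mathcal K=K_{T,-n}K_{T,n}$. This operator has a positive kernel, preserves $\Lambda_n$ and fixes $M_T$. Each factor is weakly compact by (3), so $\mathcal K$ is compact.

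If $\mathcal Kg=\alpha g$ with $|\alpha|\ge1$ and $g\neq0$, conservation of the flux forces $|\mathcal Kg|=\mathcal K|g|$. Then $g$ has constant phase, and $\Lambda_n(g)\ne0$. The spectral radius of $\mathcal K$ on $\ker\Lambda_n$ is therefore less than one. It follows that $(Q_{T,-n}Q_{T,n})^kF\to\Lambda_n(F)M_T$ in $Y$, which proves (11). In particular, every $M_T$ belongs to $\mathcal G$.

**Step 3: localization in the direction.** Let $w$ be a function with $|w(v)|\le C(1+|v|)e^{\kappa_1|v|^2}$, and suppose that $\int wF\,dv$ is constant on $\mathcal G$. We claim that the function
$$
N_F(\omega)=\int_0^\infty(wF)(s\omega)\,s^{d-1}ds
$$
is the same element of $L^1(\mathbb S^{d-1})$ for all $F\in\mathcal G$.

Indeed, comparing $F$ with $Q_{T,n,\mathcal U}F$ shows that $N_{K_{T,n}F}-N_F$ has zero integral over every cap $\mathcal U$. It thus vanishes almost everywhere on the hemisphere, and $N_{Q_{T,n,\mathcal U}F}=N_F$. The set $\{F\in\mathcal G:N_F=N_{M_{\theta_0}}\}$ is therefore closed and stable. By minimality, it equals $\mathcal G$.

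**Step 4: if $\int vF\,dv=0$ on $\mathcal G$, the law is achromatic.** Step 3 with $w=v_i$ gives $I[F]=1/c_d$ for all $F\in\mathcal G$. We apply this to $Q_{T,n}F$. By continuity, for every $\omega'$ with $\omega'\cdot n<0$,
$$
\int F(u)\,D_{T,n}(u,\omega')\,(u\cdot n)_+\,du=1/c_d,\qquad F\in\mathcal G .
$$
We can therefore use Step 3 again, with $w(u)=D_{T,n}(u,\omega')(u\cdot n)_+$ and $F=M_\tau$. For almost every $\omega$ with $\omega\cdot n>0$, hence for every such $\omega$ by continuity, the integral $\int_0^\infty D_{T,n}(s\omega,\omega')M_\tau(s\omega)s^d\,ds$ does not depend on $\tau$. Write its value as $\alpha/c_d$. Then
$$
\int_0^\infty\big(D_{T,n}(s\omega,\omega')-\alpha\big)\,e^{-s^2/2\tau}s^d\,ds=0,\qquad\tau\in[\theta_0,\theta_1].
$$
By injectivity of the Laplace transform in the variable $s^2$, we get $D_{T,n}(s\omega,\omega')=\alpha$ for all $s>0$.

**Step 5: proof of (B).** Let the law not be achromatic. By Step 4, some $F\in\mathcal G$ has $\int vF\,dv\neq0$. Proposition 10 then provides a vessel in which $j(z)\ne0$.

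Next, $n\cdot\int vF\,dv=\Lambda_n(F)-\Lambda_{-n}(F)$. So $\lambda=\Lambda_n(F)\ge0$ differs from $1$ for some $n$. By (11), $\lambda M_{\theta_0}\in\mathcal G$.

By linearity, the closed set $\{G\in Y:\lambda G\in\mathcal G\}$ is stable under the operators $Q_{T,n,\mathcal U}$. It contains $M_{\theta_0}$, hence all of $\mathcal G$. Therefore $\lambda^kM_{\theta_0}\in\mathcal G$ for every $k$. We apply Proposition 11 with $\mu=\lambda^k$ and $k$ large, exchanging the two balls if $\lambda<1$. ∎

### 5.2 Proof of Theorem 3

By Lemma 8, $j(z)$ is analytic in $\theta$ for each $z$. The set of temperatures with $j\not\equiv0$ is thus open. By analyticity along segments, it is dense unless it is empty. We assume, for a contradiction, that $j\equiv0$ for every $\theta$.

Given $\theta$ and its steady state $f=f^\varphi$, define for $k\ge1$
$$
S_k(x,\cdot)=\partial_T^kK_{T,n_x}[f(x,\cdot)]\Big|_{T=\theta(x)} .
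$$
By Lemma 8 and formula (5), applied with $\partial_T^kR$ in place of $R$, we have $S_k\in Z$. Moreover, $S_k$ has zero flux at each $x$.

**Step 1: $S_1$ has zero radiance.** The derivative of $\varphi$ in the direction $\tau\in C(\partial\Omega)$ is $\varphi'=\mathcal S(\tau S_1)$. By Lemma 7(b),
$$
\|\varphi'-\tau S_1\|_\infty\le C\|\tau\|_{L^1}. \tag{12}
$$
The flow of $f^{\varphi'}$ vanishes. Hence the flow of $f^{\tau S_1}$ at $z$ is bounded by $C\|\tau\|_{L^1}$, with $C$ independent of $z\in\Omega$.

Fix $y\in\partial\Omega$ and $\omega$ with $\omega\cdot n_y<0$, and take $z=y+t\omega$ with $t>0$ small. Letting $\tau$ concentrate at $y$ and using (G1), we obtain
$$
|I[S_1(y,\cdot)](\omega)|\,|\omega\cdot n_y|\,t^{1-d}\le C .
$$
As $t\to0$, this gives $I[S_1(y,\cdot)](\omega)=0$.

**Step 2: every $S_k$ has zero radiance.** Suppose that $I[S_k(x,\cdot)]=0$ for all $\theta$ and $x$. Differentiating in the direction $\tau$ gives
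$$
\tau(x)\,I[S_{k+1}(x,\cdot)]+I\big[\partial_T^kK_{T,n_x}f^{\varphi'}(x,\cdot)\big]\Big|_{T=\theta(x)}=0 .
$$
By Lemma 7(a) and (12), the second term is $O(\|\tau\|_{L^1})$. Taking $\tau(x)=1$ and $\|\tau\|_{L^1}\to0$, we get $I[S_{k+1}(x,\cdot)]=0$.

The function $T\mapsto I[K_{T,n_x}f(x,\cdot)](\omega)$ is analytic on $(0,\infty)$. Indeed, in the proof of Lemma 8, enlarging $\theta_1$ only decreases $\kappa_1$. All its derivatives vanish at $\theta(x)$, so it is constant.

**Step 3: isotropy.** Fix $\theta$ and $x$, and let $U$ have density proportional to $f(x,u)(u\cdot n_x)_+$. With the notation of (7), set
$$
m=(1-L^2)^{-1/2}L\tilde U,\qquad\text{so that}\qquad(1-L^2)^{-1/2}\tilde V=m+\sqrt T\xi .
$$
By Step 2, the law of the direction of $V$ does not depend on $T$. The law of $\tilde V$ is invariant under rotations of its first two coordinates. Hence the law of the direction of $m+\sqrt T\xi$ does not depend on $T$ either. Letting $T\to\infty$ shows that it is uniform. By Lemma 12, the law of $m$ is rotation invariant.

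For constant $\theta$, the vector $\tilde U$ is an isotropic Gaussian, so this forces $L^2=\lambda^2\,\mathrm{Id}$ for some $\lambda$. Since the law is not diffuse, $\lambda\ne0$. Returning to a general $\theta$, we conclude that the laws of $\tilde U$ and $\tilde V$ are rotation invariant. In other words, the distribution arriving at $x$ depends only on the speed, and the emitted one has the form $\varphi(x,v)=g_x(|v|)$.

**Step 4: conclusion.** If $y\leftrightarrow x$ and $y'\leftrightarrow x$, the isotropy of the distribution arriving at $x$ and the continuity of $\varphi$ give $g_y=g_{y'}$. By (G3), any two wall points are joined by a chain of even length $2N$. Thus $g_x$ does not depend on $x$.

For $T=\theta(x)$, the vectors $\tilde U$ and $\tilde V$ therefore have the same law, and this law does not depend on $x$. Taking second moments in (7) gives $\mathbb E|\tilde U|^2=(d+1)\theta(x)$. So $\theta$ is constant. Since $\theta$ was arbitrary, this is a contradiction. ∎

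### 5.3 Proof of Theorem 4

**Step 1: expansion at the diffuse law.** Take $r_\parallel=1$ and $r_\perp=1-\delta$, and normalize by $\langle\varphi\rangle=\zeta(\partial\Omega)$. At $\delta=0$, the fixed point is Sone's solution $\varphi(x,v)=M_{\theta(x)}(v)$. From (2),
$$
\partial_\delta R_{T,n}(u\to v)\big|_{\delta=0}=M_T(v)\Big(\frac{|v_\perp|^2}{2T}-1\Big)\Big(\frac{|u_\perp|^2}{2T}-1\Big).
$$
Let $\varphi'\in Z$ be the derivative of $\varphi$ at $\delta=0$. Let $\alpha(x)=\Lambda_{n_x}(f^{\varphi'}(x,\cdot))$, which is continuous because $\mathcal T\varphi'\in Z$. Differentiating $\varphi=\mathcal T\varphi$, we get
$$
\varphi'(x,v)=M_{\theta(x)}(v)\Big[\alpha(x)+\beta(x)\Big(\frac{|v_\perp|^2}{2\theta(x)}-1\Big)\Big].
$$
Since $\int(\omega\cdot n)_+^3\,d\omega=2c_d/(d+1)$, the continuous function $\beta$ is given by
$$
\beta(x)=\frac{d+1}{2c_d\,\theta(x)}\int_{\partial\Omega}k(x,y)\,(\omega\cdot n_x)^2\,\big(\theta(y)-\theta(x)\big)\,d\zeta(y). \tag{13}
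$$
Thus
$$
c_d\,I[\varphi'(x,\cdot)](\omega)=a(x)+b(x)(\omega\cdot n_x)^2,\qquad a=\alpha-\beta,\quad b=\tfrac{d+1}2\beta .
$$
Consequently, $c_d\,\partial_\delta j(z)|_{\delta=0}$ is the left side of (9).

**Step 2: $b$ changes sign.** Since $\theta$ is not constant, (G3) provides a maximum point $x$ of $\theta$ and a point $y\leftrightarrow x$ with $\theta(y)<\theta(x)$. By (13), $b(x)<0$. In the same way, $b>0$ at some minimum point of $\theta$. As $\partial\Omega$ is connected, $b$ has a zero without being identically zero.

By Proposition 14, $\partial_\delta j|_{\delta=0}$ vanishes identically on no non-empty open subset of $\Omega$. This proves the last statement of the theorem.

**Step 3: analytic continuation.** Take a countable basis of balls of $\Omega$. In each ball, choose a point $z$ and an index $i$ with $\partial_\delta j_i(z)|_{\delta=0}\neq0$. By Lemma 8, $j_i(z)$ is a real-analytic function on the connected set $\mathcal A$, and it is not identically zero. Its zero set is therefore Lebesgue negligible. Outside the union of these countably many sets, $j$ vanishes identically on no ball. ∎

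**Remark 15.** A diffuse portion of the wall does not suppress the flow in general, contrary to the suggestion made in [2]. Let $\Omega$ be smooth and convex, and let $\theta$ have a strict global maximum at $x_0$. Take
$$
r_\parallel=1,\qquad r_\perp(x)=1-\delta\chi(x),
$$
where $\chi\ge0$ is continuous, positive at $x_0$, and supported in an arbitrarily small neighborhood of $x_0$. The proofs of Lemma 7 and of the analyticity in Lemma 8 apply unchanged to such continuous coefficients.

Step 1 above now gives $b=\frac{d+1}2\chi\beta$. This function has zeros and is negative at $x_0$. By Proposition 14, $j\not\equiv0$ for all small $\delta>0$, although the wall is diffuse outside the support of $\chi$.

## References

[1] D. Agrawal, V. P. Krishnan, S. K. Sahoo, *Unique continuation results for certain generalized ray transforms of symmetric tensor fields*, arXiv:2203.01809.

[2] A. Bernou, *Convergence towards the steady state of a collisionless gas with Cercignani–Lampis boundary condition*, arXiv:2106.06284.

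[3] C. Cercignani, A. Frezzotti, M. N. Kogan, *On the absence of motion in certain nonequilibrium states of gases and vapors in free-molecular regime: general considerations and pipe flow*, Phys. Fluids A 5 (1993).

[4] C. Cercignani, M. Lampis, *Kinetic models for gas-surface interactions*, Transport Theory Statist. Phys. 1 (1971).

[5] I-K. Chen, K.-L. Wang, *On thermal transpiration and thermomolecular pressure difference*, arXiv:2602.21079.

[6] T. Chumley, R. Feres, Z. Zhang, *Entropy production in Knudsen thermodynamics of compartmented systems*, arXiv:2607.18202.

[7] S. N. Evans, *Stochastic billiards on general tables*, Ann. Appl. Probab. 11 (2001).

[8] J. P. Hobson, *Accommodation pumping: a new principle for low pressures*, J. Vac. Sci. Technol. 7 (1970).

[9] J. Ilmavirta, K. Mönkkönen, *Unique continuation of the normal operator of the X-ray transform and applications in geophysics*, arXiv:1909.05585.

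[10] S. Kosuge, K. Aoki, S. Takata, R. Hattori, D. Sakai, *Steady flows of a highly rarefied gas induced by nonuniform wall temperature*, Phys. Fluids 23 (2011).

[11] B. Lods, M. Mokhtar-Kharroubi, R. Rudnicki, *Invariant density and time asymptotics for collisionless kinetic equations with partly diffuse boundary operators*, Ann. Inst. H. Poincaré Anal. Non Linéaire 37 (2020).

[12] M. Riesz, *Intégrales de Riemann–Liouville et potentiels*, Acta Sci. Math. (Szeged) 9 (1938).

[13] Y. Sone, *Molecular Gas Dynamics: Theory, Techniques, and Applications*, Birkhäuser, 2007.
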